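# Necessary and Sufficient Conditions for Chaos in Discrete-time Neural Networks of High Gain

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen and Aihara gave sufficient conditions for chaos in transiently chaotic neural networks (TCNN) and discrete-time recurrent neural networks (DRNN) of high gain. This paper gives conditions that are also necessary, for any number of neurons. For DRNN we treat every diagonally stable weight matrix, almost every input, and all damping factors sufficiently close to one. At high gain such a network has a horseshoe if and only if its limiting equilibrium is not a vertex of the unit cube. Otherwise all orbits converge to one fixed point. The proof uses minimal sets of a piecewise translation, and it applies to networks that have no snap-back repeller. For TCNN with large self-feedback we find the exact damping factor that separates chaos from convergence to orbits of period at most two. We also compute the topological entropy exactly for almost every bias.

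**Keywords:** Neural network, Chaos, Horseshoe, Topological entropy, Asymptotical stability.

## List of Symbols

| Symbol | Meaning |
|---|---|
| $u_i,\ x_i$ | rescaled internal state and output of neuron $i$ |
| $k,\ g$ | damping factor and gain |
| $\sigma(u)$ | $1/(1+e^{-u})$, applied coordinatewise |
| $H(u)$ | $\{0\}$, $[0,1]$ or $\{1\}$ for $u<0$, $u=0$ or $u>0$, applied coordinatewise |
| $e_i$ | $i$-th coordinate vector |
| $\Vert\cdot\Vert$ | maximum norm or its induced matrix norm; for sequences, the supremum over time |
| $\lvert\cdot\rvert$ | absolute value or Euclidean norm |

## 1 Introduction

Recurrent neural networks are used for optimization and associative memory, and on a computer they run in discrete time. Chaos is sometimes wanted, as in simulated annealing with TCNN [6]. It can also be an unwanted effect of the difference scheme, as in the DRNN obtained from Hopfield's equations by the Euler method. In both cases one would like to know exactly which networks are chaotic.

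In 1978, Marotto showed that a snap-back repeller implies chaos in $\mathbb R^n$ [14]. In 1997, Chen and Aihara applied this theorem to TCNN and DRNN [7]. Their orbit starts near the fixed point, visits a state in which all outputs are near 0 or all are near 1, and returns at once. Every neuron must therefore satisfy the same inequality. In DRNN, moreover, all components of the input $I$, or all components of $W(1,\dots,1)^T+I$, must have the same sign. In 2002, Chen and Shih gave numerically checkable conditions for snap-back repellers in TCNN [8], and Lin, Ruan and Zhao re-examined the use of Marotto's theorem for such networks [13]. In 2005, Huang and Zou proved chaos for a pair of identical neurons [12]. These results give sufficient conditions.

Sharp conditions are known for one neuron, whose map also occurs in game theory. Chotibut, Falniowski, Misiurewicz and Piliouras proved chaos for $k=1$ when the equilibrium is not $1/2$ [9]. In 2022, Bielawski and the same authors found the boundary between chaos and period two for $0\le k<1$ [3]. In 2024 they related the case $k=1$ to circle rotations [4]. These proofs rely on interval dynamics, and we know of no corresponding characterization for $n$ coupled neurons.

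Our principal result concerns diagonally stable weights, for which the continuous-time network is globally asymptotically stable for every input [11]. We show that its discretization is nevertheless chaotic, for almost every input, small leak and high gain, as soon as one neuron is unsaturated at equilibrium. This condition is also necessary (Theorem 5.1 and Corollary 5.1). We assume neither symmetry, weak coupling, nor a sign pattern of the input. For TCNN we determine the chaotic range of $k$ up to its endpoint, together with the entropy (Theorems 3.1 and 3.2).

Section 2 explains how to pass from infinite gain to finite gain. Section 3 treats TCNN. Sections 4 and 5 treat stability and chaos in DRNN, and Section 6 concludes. Updating is synchronous throughout.

## 2 Notation and a Continuation Lemma

Both models will be put in the form
$$u(t+1)=F(u(t))=ku(t)+Wx(t)+b,\qquad x(t)=\sigma(gu(t)).\tag{1}$$
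The corresponding *threshold network* is
$$u(t+1)=ku(t)+Wx(t)+b,\qquad x(t)\in H(u(t)).\tag{2}$$

**Definition 2.1.** $F$ has a *horseshoe* if there are $m\ge1$ and a continuous map $\chi:\{0,1\}^{\mathbb Z}\to\mathbb R^n$ such that $F^m\circ\chi=\chi\circ\mathrm{shift}$, and $\chi(\alpha)\ne\chi(\alpha')$ whenever $\alpha_0\neq\alpha'_0$.

The images of $\{\alpha_0=0\}$ and $\{\alpha_0=1\}$ are then disjoint compact sets. Hence $F^m$ inherits from the shift periodic points of every period, an uncountable Li–Yorke scrambled set, and topological entropy at least $\log 2$.

**Definition 2.2.** A *skeleton* with error $\delta\ge0$ and margin $\eta\in(0,1/2)$ is a bounded sequence $(\bar u(t),\bar x(t))_{t\in\mathbb Z}$ satisfying
$$\|\bar u(t+1)-k\bar u(t)-W\bar x(t)-b\|\le\delta,$$
in which each site $(t,i)$ is either

- *free*: $\bar u_i(t)=0$ and $\eta\le\bar x_i(t)\le1-\eta$; or
- *saturated*: $|\bar u_i(t)|\ge\eta$ and $\bar x_i(t)\in H(\bar u_i(t))$.

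Consider the linear system
$$p(t+1)=kp(t)+Wq(t)+\varphi(t),\tag{3}$$
with $p_i(t)=0$ at free sites and $q_i(t)=0$ at saturated sites. The skeleton is *$C$-rigid* if, for every bounded $\varphi$, this system has exactly one bounded solution, and that solution satisfies
$$|q_i(t)|\le C\|\varphi\|,\qquad |p_i(t)|\le C|\bar u_i(t)|\,\|\varphi\|.$$
The *tube* of the skeleton is given by $|x_i-\bar x_i|\le\eta/4$ at free sites and $|u_i-\bar u_i|\le\eta|\bar u_i|/4$ at saturated sites.

The next lemma adapts the anti-integrable method of Aubry and Abramovici [2].

**Lemma 2.1.** Given $\eta$, $C$ and a bound for $|k|$ and $\|W\|$, there are $\delta,c>0$ with the following property. Take a $C$-rigid skeleton with error $\delta$ and margin $\eta$. If $g>c$, $\|W'-W\|\le\delta$ and $\|b'-b\|\le\delta$, then eqn.(1) with $W',b'$ has exactly one two-sided orbit in the tube.

**Proof of Lemma 2.1.** Parametrize the sequences in the tube that satisfy $x=\sigma(gu)$ by $w$, with $\|w\|\le\eta/4$. At a free site put $q_i=w_i$, $p_i=0$ and $x_i=\bar x_i+q_i$. At a saturated site put $p_i=\bar u_iw_i$, $q_i=0$ and $u_i=\bar u_i+p_i$.

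Write $u=\bar u+p+\hat p$ and $x=\bar x+q+\hat q$. The only nonzero remainders are
$$\hat p_i=g^{-1}\sigma^{-1}(\bar x_i+w_i)\quad\text{at free sites},$$
$$\hat q_i=\sigma(g\bar u_i(1+w_i))-\bar x_i\quad\text{at saturated sites}.$$
As $g\to\infty$, these and their derivatives in $w$ tend to zero at a rate depending only on $\eta$.

The orbit equation is eqn.(3) with
$$\begin{aligned}\varphi_w(t)={}&k\bar u(t)+W\bar x(t)+b-\bar u(t+1)\\&-\hat p(t+1)+k\hat p(t)+W\hat q(t)+(W'-W)x(t)+b'-b.\end{aligned}$$
The norm of $\varphi_w$ and its Lipschitz constant in $w$ are at most $3\delta+o(1)$. By rigidity, the solution operator $\varphi\mapsto w$ has norm at most $C$. For small $\delta$ and large $g$, the composition is a contraction of the ball $\|w\|\le\eta/4$ into itself. Its fixed points are exactly the orbits in the tube. $\Box$

**Lemma 2.2.** Suppose that uniformly bounded skeletons as in Lemma 2.1 depend continuously on $\alpha\in\{0,1\}^{\mathbb Z}$ in the product topology, and that shifting $\alpha$ translates time by $m$. Suppose also that the set of free sites at times $0,\dots,m-1$ determines $\alpha_0$. Then, for a suitable $c$ depending on the same data, the network of Lemma 2.1 has a horseshoe.

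**Proof of Lemma 2.2.** Let $\chi(\alpha)$ be the state at time 0 of the orbit in the tube. The tube conditions are closed, so uniqueness gives both continuity and $F^m\circ\chi=\chi\circ\mathrm{shift}$. For large $g$, outputs at saturated sites are within $\eta/4$ of $\{0,1\}$, whereas outputs at free sites are not. Thus the forward orbit of $\chi(\alpha)$ determines $\alpha_0$. $\Box$

## 3 Chaos and Asymptotical Stability in Transiently Chaotic Neural Networks

### 3.1 The model

With a common self-feedback weight $\omega$, TCNN is
$$Y(t+1)=kY(t)+\omega(X(t)-a)+W_0X(t)+I,\qquad X(t)=\sigma(Y(t)/\epsilon).\tag{4}$$
The off-diagonal weights $W_0$, the input $I$ and $\epsilon>0$ are arbitrary and fixed. As in [7], the bias $a$ lies in $(0,1)^n$.

Put $u=Y/|\omega|$, $g=|\omega|/\epsilon$ and $s=\operatorname{sgn}\omega$. Then eqn.(4) takes the form (1). Its weights and biases are within $O(1/|\omega|)$ of those of the uncoupled neurons
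$$u_i(t+1)=ku_i(t)+s(x_i(t)-a_i),\qquad x_i(t)\in H(u_i(t)).\tag{5}$$
For $s=-1$ this is the Nagumo–Sato neuron [15], with intermediate outputs allowed at the threshold.

For $0<k<1$ and a scalar $a\in(0,1)$, define
$$\xi_1=a,\qquad \xi_{m+1}=\begin{cases}a+\xi_m/k,&0<\xi_m\le k(1-a),\\ a-(1-\xi_m)/k,&1-ka\le\xi_m<1,\end{cases}\tag{6}$$
stopping when neither case applies. Call $a$ *regular of index $r$* if the sequence stops at a term $\xi_r\in(k(1-a),1-ka)$.

### 3.2 The boundary of chaos and the entropy

**Theorem 3.1.** Let
$$k_c=\min_i\min\left\{\frac{a_i}{1-a_i},\frac{1-a_i}{a_i}\right\}.$$
Fix $k\in\mathbb R$. For all sufficiently large $|\omega|$ the following hold.

1. If $\omega<0$ and $k>k_c$, or if $\omega>0$ and $k<-1$, then TCNN has a horseshoe.
2. If $\omega<0$ and $k<k_c$, or if $\omega>0$ and $k>-1$, then every bounded orbit converges to a fixed point or a 2-cycle.

For $\omega<0$, Theorem 4.2 of [7] requires $k>\max_i a_i/(1-a_i)$ or $k>\max_i(1-a_i)/a_i$. In particular, it does not apply for $k\le1$ when the biases lie on both sides of $1/2$.

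**Theorem 3.2.** Let $0<k<1$. Almost every number in $(0,1)$ is regular. If each $a_i$ is regular of index $r_i$, then for all sufficiently large $-\omega$,
$$h_{\rm top}=\sum_{i=1}^n\log\lambda_{r_i},$$
where $\lambda_r\ge1$ solves $\lambda^{-1}+\dots+\lambda^{-r}=1$. The entropy is taken on any compact, forward invariant, absorbing set.

Both theorems rest on the following description of all bounded orbits.

**Lemma 3.1.** Assume one of the following:

- (a) $s=-1$, $0<k<1$, and $a_i$ is regular of index $r$;
- (b) $s=1$ and $-1<k<0$;
- (c) $sk\ge0$.

In cases (b) and (c) put $r=1$. There is a set $\Sigma_i$ of two-sided orbits of eqn.(5) with these properties.

1. It consists of all concatenations of $r$ loops from $0$ to $0$, of lengths $1,\dots,r$, together with finitely many periodic orbits avoiding $0$. The latter occur only for $|k|<1$, and have period at most two if $r=1$.
2. Given $\theta>0$, the following holds for all large $|\omega|$. Along every bounded orbit of TCNN, $(u_i(t),x_i(t))$ eventually stays within $\theta$ of one member of $\Sigma_i$.

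**Proof of Lemma 3.1.** We omit the index $i$.

*For $sk\ge1$:* When $|\omega|$ is large, $|u(t)|\ge\theta$ implies $|u(t+1)|\ge|u(t)|+\min(a,1-a)/2$. A bounded orbit therefore has $|u(t)|<\theta$ for all $t$, and hence $x(t)=a+O(\theta)+o(1)$. Since $\theta$ is arbitrary, the constant orbit $(0,a)$ suffices.

*For $|k|<1$:* Let $J$ be $[a-1,a]$, $[-a,1-a]$ or $[-1,1]/(1-|k|)$ in cases (a), (b) and (c) respectively. Consider the branches $f_x(u)=ku+s(x-a)$, with $f_0$ on $J\cap(-\infty,0]$ and $f_1$ on $J\cap[0,\infty)$. Both map into $J$. Write $f$ for the threshold map away from $0$.

Put $\xi_1=a$, $z_m=s(\xi_m-a)$ and $Z=\{z_1,\dots,z_r\}$. Then $z_1=0$ and $Z\subset\operatorname{int}J$. The only preimages of points of $Z$ under the two branches are given by
$$z_{m+1}\mapsto z_m\qquad(1\le m<r).\tag{7}$$
In case (a) this holds because eqn.(6) inverts the branches in the coordinate $a-u$. In the other cases neither branch takes the value $0$.

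An orbit of eqn.(5) that stays in $Z$ must use one of the outputs $\xi_m$ at $0$, after which it returns to $0$ in $m$ steps. These are the $r$ loops. Let $\mathcal A$ be their finite set of values $(u,x)$.

By eqn.(7), $f$ maps each of the $r+1$ components of $J\setminus Z$ into a component. Each cycle of components carries one periodic orbit, because $|k|<1$. These orbits complete $\Sigma_i$.

Let $Q$ be the closure of $f^r(J\setminus Z)$. No point of $Z$ has a chain of $r$ successive preimages under the branches, so $Q\cap Z=\emptyset$. Also $f(Q)\subset Q$, and $Q$ contains the periodic orbits just found. Let $U$ be the open $\rho$-neighbourhood of $Q$, where $2\rho<\operatorname{dist}(Q,Z)$.

On $U$, the neuron in TCNN satisfies $u(t+1)=f(u(t))+o(1)$, uniformly as $|\omega|\to\infty$. Once in $U$, it therefore stays there and follows the succession of components prescribed by $f$. By contraction, it eventually stays within $\theta$ of one of the periodic orbits.

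Now suppose the neuron never enters $U$. We claim that for large $|\omega|$ it eventually stays within $\theta$ of $\mathcal A$. Otherwise, take counterexamples with $|\omega|\to\infty$, and translate sufficiently late offending times to $0$. Since $\limsup|u(t)|\le2/(1-|k|)$, a subsequence converges to a bounded two-sided orbit of eqn.(5). This orbit avoids $U$ and has a value outside $\mathcal A$. It lies in $J$, because distance to $J$ contracts by the factor $|k|$. It then lies in $Z$, because points of $J\setminus Z$ reach $Q$. All its values are therefore in $\mathcal A$, a contradiction.

Finally, the nearest points of $\mathcal A$ satisfy eqn.(5) up to $O(\theta)+o(1)$. As $\mathcal A$ is finite, they satisfy it exactly when $\theta$ is small and $|\omega|$ is large. $\Box$

**Proof of Theorem 3.1.** For the uncoupled neurons (5), eqn.(3) splits into scalar equations. If $t$ and $t+\ell$ are consecutive free times, the conditions $p(t)=p(t+\ell)=0$ determine $q(t)$, whose coefficient is $sk^{\ell-1}$. When $k=0$, only $\ell=1$ will occur. If a neuron is never free and $|k|<1$, then $p$ is given by a geometric series. All skeletons used below are therefore rigid, with common constants $C$ and $\eta$.

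*For statement 1:* We have $sk<0$, and there are $i$ and $y\in\{0,1\}$ such that $\xi=a_i-(y-a_i)/k\in(0,1)$. Then
$$(0,\xi),\ (s(\xi-a_i),y)\qquad\text{and}\qquad(0,a_i),\ (0,a_i)$$
are two blocks of eqn.(5) leading from $0$ to $0$. Concatenate them freely, keep every other neuron at $(0,a_j)$, and apply Lemma 2.2.

*For statement 2:* Lemma 3.1 applies to every neuron with $r=1$, since $0<k<k_c$ implies $k(1-a_i)<a_i<1-ka_i$. Every bounded orbit thus eventually lies in the tube of a skeleton of period at most two. Every limit of its translates by even times equals the unique two-sided orbit in that tube. By uniqueness, this orbit also has period at most two. $\Box$

**Proof of Theorem 3.2.** Let $\Sigma=\prod_i\Sigma_i$. Its members take finitely many values, so their tubes are disjoint for small $\eta$. Lemma 2.1 then conjugates the shift on $\Sigma$ to the shift on a compact set of two-sided orbits of TCNN.

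By Lemma 3.1, every limit point of every forward orbit lies on one of these orbits. They therefore carry all invariant probability measures. By the variational principle, and because passing to two-sided orbits preserves entropy, $h_{\rm top}$ is the entropy of $\Sigma$. Counting concatenations of loops gives entropy $\log\lambda_{r_i}$ for $\Sigma_i$, which proves the formula.

The measure statement is of a type known for circle maps with a flat piece [5], and we prove it directly. Put
$$\psi_a(\zeta)=\min(1,\max(0,a+\zeta/k))\qquad\text{on }[-a,1-a],$$
and extend it by $\psi_a(\zeta+1)=\psi_a(\zeta)+1$. This function is continuous and nondecreasing in both variables. Hence $a\mapsto\psi_a^m(0)$ is nondecreasing on $[0,1]$, and goes from $0$ to $m$.

On the open set where $\xi_1,\dots,\xi_m$ exist and lie in $(0,1)$, it equals $\xi_m$ modulo 1 and has slope at least $k^{1-m}$. That set has measure at most $mk^{m-1}$, which tends to zero. Only countably many $a$ give a term equal to 0 or 1. Thus almost every $a$ is regular. $\Box$

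**Example 3.1.** Take $k=0.9$ and $a_i=0.65$, the values in Example 4.1 of [7]. To three decimals, eqn.(6) gives
$$0.650,\ 0.261,\ 0.940,\ 0.583,\ 0.187,\ 0.858,\ 0.492,\ 0.086,\ 0.745,\ 0.367.$$
The tenth term is the first in $(0.315,0.415)$. For any fixed couplings and all large $-\omega$, the entropy is exactly $n\log\lambda_{10}$.

## 4 Asymptotical Stability in Discrete-time Recurrent Neural Networks

### 4.1 Difference scheme and equilibria

DRNN is the Euler scheme
$$Y(t+1)=kY(t)+\Delta t\,[W\sigma(Y(t)/\epsilon)+I],\qquad k=1-\mu\Delta t.$$
With $u=Y/\Delta t$, $g=\Delta t/\epsilon$ and $b=I$, it is eqn.(1).

An *equilibrium* is a point $x^*$ such that $x^*\in H(u^*)$, where $u^*=Wx^*+b$. This is the infinite-gain form of the fixed point equation for $k<1$. Its set of unsaturated neurons is $S=\{i:0<x_i^*<1\}$.

The matrix $W$ is *diagonally stable* if $\Gamma W+W^T\Gamma$ is negative definite for some $\Gamma=\operatorname{diag}(\gamma_i)$ with all $\gamma_i>0$. Such a matrix is invertible and has negative diagonal entries. Its principal submatrices are also diagonally stable.

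Let $\mathbb F$ be the countable field generated by the entries of $W$. The input $b$ is *nonresonant* if $1,b_1,\dots,b_n$ are linearly independent over $\mathbb F$. This excludes only countably many hyperplanes.

**Lemma 4.1.** An equilibrium always exists, and it is unique if $W$ is diagonally stable. If $b$ is nonresonant, then at any equilibrium $W_{SS}$ is invertible and $u_j^*\ne0$ for $j\notin S$.

**Proof of Lemma 4.1.** Apply Brouwer's theorem to the map sending $x$ to the projection of $x+Wx+b$ onto the cube. Two equilibria satisfy $(x-x')^T\Gamma W(x-x')\ge0$ by monotonicity of $H$, which gives uniqueness.

Since $u^*_S=0$, a left null vector of $W_{SS}$ with entries in $\mathbb F$ would give a resonance. So $W_{SS}$ is invertible. Solving for $x_S^*$ shows that $u_j^*-b_j$ is an $\mathbb F$-combination of $1$ and the $b_i$ with $i\in S$. Hence $u_j^*\neq0$ for $j\notin S$. $\Box$

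### 4.2 Convergence and boundedness

**Theorem 4.1.** Let $W$ be diagonally stable and $b$ nonresonant, and suppose that $S=\emptyset$. There is $k_0<1$ such that, for $k_0<k<1$ and $g\ge1$, all orbits of DRNN converge to one fixed point.

We use a Lyapunov function of the kind employed by Forti and Nistri [10]:
$$V(w)=\sum_i\gamma_i\,[\max(w_i,0)-x_i^*w_i]\ge0.$$

**Lemma 4.2.** Let $W$ be diagonally stable and $\kappa\in\{0,1\}$. For a sequence $\theta\to0^+$, take solutions with uniformly bounded initial values of
$$w(t+1)=w(t)+\theta[-\kappa w(t)+Wx(t)+b],$$
where $x(t)\in H(w(t))$, or $x(t)=\sigma(gw(t)/\theta)$ with $g\ge1$. A subsequence of the polygons through $(\theta t,w(t))$ converges locally uniformly to a solution of
$$\dot w=-\kappa w+Wx+b,\qquad x\in H(w).$$
Along this solution, $\dot V\le-c_0|x-x^*|^2$ almost everywhere, where $c_0>0$ depends only on $\Gamma W$.

**Proof of Lemma 4.2.** Use the Arzelà–Ascoli theorem for the polygons and weak-star compactness for the outputs. Near a time at which the limit has $w_i\ne0$, the outputs $x_i$ converge uniformly to the value of $H(w_i)$. So the limit solves the inclusion.

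Since $\dot w_i=0$ almost everywhere on $\{w_i=0\}$, we have $\dot V=(x-x^*)^T\Gamma\dot w$. This equals
$$-\kappa V+(x-x^*)^T\Gamma u^*+(x-x^*)^T\Gamma W(x-x^*).$$
The middle term is nonpositive because $x^*\in H(u^*)$. Diagonal stability bounds the last term. $\Box$

**Proof of Theorem 4.1.** Put $\theta=1-k$ and $w=\theta u$. The map becomes $w\mapsto kw+\theta G(w)$, where $G(w)=W\sigma(gw/\theta)+b$.

Let $B$ be a closed ball about $u^*$ that misses the coordinate hyperplanes. For small $\theta$, $G$ maps $B$ into itself with Lipschitz constant at most $1/2$. The network is then a contraction of $B$, and it remains to show that every orbit enters $B$.

Suppose some orbit misses $B$ for arbitrarily small $\theta$. After discarding an initial segment, it satisfies $\|w\|\le\|W\|+\|b\|+1$. Lemma 4.2 with $\kappa=1$ gives a solution that avoids $\operatorname{int}B$ and has $x-x^*\in L^2(0,\infty)$. But $\dot w=-(w-u^*)+W(x-x^*)$ then forces $w\to u^*$, a contradiction. $\Box$

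**Lemma 4.3.** Let $W$ be diagonally stable, with $Wx^*+b=0$ and $x^*\in(0,1)^n$. There is $R$ such that every orbit of eqn.(2) with $k=1$ satisfies $\limsup\|u(t)\|\le R$.

**Proof of Lemma 4.3.** Here $V$ is positively homogeneous and comparable to a norm. Also $|x-x^*|$ is bounded away from zero when $x\in H(w)$ and $w\ne0$. So every limit solution with $\kappa=0$ and $V(w(0))=1$ vanishes from a fixed time $\tau_0$ on.

Apply Lemma 4.2 to $w=\theta u$ with $\theta=1/V(u(0))$. Arguing by contradiction, we obtain $R_0$ such that $V(u(0))\ge R_0$ implies
$$V(u(t))\le V(u(0))/2\qquad\text{at }t=\lceil\tau_0V(u(0))\rceil.$$
Enlarge $R_0$ so that $V$ changes by less than $R_0$ in one step. Every orbit reaches $\{V<R_0\}$, and after each exit it returns within $\lceil2\tau_0R_0\rceil$ steps. The steps are bounded, so the lemma follows. $\Box$

## 5 Chaos in Discrete-time Recurrent Neural Networks

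### 5.1 Existence of chaos in DRNN

Let $x^*$ be an equilibrium with $S=\{1,\dots,d\}$, $d\ge1$, and suppose that $A=W_{SS}$ is diagonally stable. Define
$$P_iz=z-\frac{z_i}{A_{ii}}Ae_i,\qquad \Pi=P_1P_2\cdots P_d.$$
Thus $P_i$ projects $\mathbb R^d$ onto $\{z_i=0\}$ along $Ae_i$. The matrix $\Pi$ is similar to a Gauss–Seidel iteration matrix of $A$.

**Theorem 5.1.** Let $W$ be any matrix and let $b$ be nonresonant. Suppose that some equilibrium has $S\ne\emptyset$ and $W_{SS}$ diagonally stable. Then there is $k_0<1$ such that, for each $k\in(k_0,1)$, DRNN has a horseshoe whenever $\Delta t/\epsilon$ exceeds a constant $c$.

If $\Pi$ has no eigenvalue of modulus one, $c$ can be chosen independent of $k$. If in addition $d=n$, the conclusion also holds for $k=1$.

Together with Theorem 4.1, this gives the announced characterization.

**Corollary 5.1.** Let $W$ be diagonally stable. For almost every input there is $k_0<1$ such that, for each $k\in(k_0,1)$ and all sufficiently large $\Delta t/\epsilon$, the following are equivalent.

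1. DRNN has a horseshoe.
2. Some orbit fails to converge to a fixed point.
3. The equilibrium is not a vertex of $[0,1]^n$.

We prove Theorem 5.1 by four lemmas. They concern the threshold network on $S$,
$$u(t+1)=ku(t)+Ax(t)+\beta,\qquad x(t)\in H(u(t)),\tag{8}$$
where
$$\beta=b_S+\sum_{j\notin S}W_{Sj}x_j^*=-Ax_S^*.$$
The numbers $1,\beta_1,\dots,\beta_d$ are independent over $\mathbb F$.

Until Lemma 5.3 we take $k=1$. Off the coordinate hyperplanes, eqn.(8) is then a piecewise translation $f$. Call an orbit *binary* if all its outputs are 0 or 1. Modulo the lattice $A\mathbb Z^d$, a binary orbit is a rotation by $\beta$. This torus factor, and its use to show that invariant sets cover the torus, come from Adler et al. [1] and Volk [16].

A *minimal set* is a nonempty compact shift-invariant set $M$ of two-sided binary orbits with no proper subset of the same kind. Write $K(M)$ for its set of states at time 0. We use two standard facts. Every nonempty compact invariant set contains a minimal set. Every orbit in a minimal set visits each nonempty relatively open subset with uniformly bounded gaps.

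Call $v\in\mathbb R^d$ *generic* if no point of $v+\mathbb Z\beta+A\mathbb Z^d$ has a zero coordinate. Generic points are dense, and each has a unique forward orbit.

**Lemma 5.1.** There are finitely many minimal sets, and at least one. For each of them, the interior of $K(M)$ meets every hyperplane $\{u_i=0\}$.

**Proof of Lemma 5.1.** By Lemma 4.3, the translates of a binary forward orbit accumulate on a nonempty compact invariant set. So minimal sets exist. By recurrence, every $K(M)$ lies in the ball of radius $R$.

The number $1$ and the coordinates of $A^{-1}\beta$ are rationally independent. Kronecker's theorem shows that the closed set $K(M)+A\mathbb Z^d$ is dense, so it is all of $\mathbb R^d$. By Baire's theorem, $K(M)$ has nonempty interior.

Fix a generic $v$. Each $K(M)$ contains one of the finitely many points of $v+A\mathbb Z^d$ in the ball. Two minimal sets that share a generic state contain orbits that agree for $t\ge0$, so they intersect and are equal. This proves finiteness.

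Suppose now that $\operatorname{int}K(M)$ misses $\{u_i=0\}$. Choose in it a segment $v+[-\rho,\rho]e_i$ with $v$ generic. The segment misses all coordinate hyperplanes. Hence $f$ translates a neighbourhood of it into $K(M)$, and its image is another such segment in $\operatorname{int}K(M)$.

By induction, $|u_i|\ge\rho$ along the forward orbit of $v$. By minimality the same holds on all of $K(M)$. Consequently, adding $\tau e_i$ to all states of $M$, with the outputs unchanged, gives a minimal set whenever $|\tau|<\rho$. These sets are distinct because $K(M)$ is compact. This contradicts finiteness. $\Box$

**Lemma 5.2.** Given $M$ and $i$, there are

- a relatively open ball $D\subset\{u_i=0\}$ contained in $K(M)$, whose closure misses the other coordinate hyperplanes, and a compact set $D'\subset D$;
- a minimal set $M'$, a nonempty open set $O\subset\mathbb R^d$ contained in $K(M')$, and an integer $m\ge1$,

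such that every point of $O$ is reached in exactly $m$ steps from $D'$. Along these steps $x_i(0)\in[1/3,2/3]$, and all other outputs are binary.

**Proof of Lemma 5.2.** Choose $D$ by Lemma 5.1, and let $D'$ be a smaller concentric closed ball. For $d=1$, both are $\{0\}$.

Let $u(0)$ range over $D'$ and $x_i(0)$ over $[1/3,2/3]$. Since $A_{ii}\ne0$, the resulting states $u(1)$ include an open set. Take a generic point $v$ in it.

The closure of the forward orbit of $v$ contains some $K(M')$. Therefore $f^{m-1}(v)\in\operatorname{int}K(M')$ for some $m$. Near $v$, the map $f^{m-1}$ is a translation. Let $O$ be the image of a small neighbourhood of $v$. $\Box$

The binary parts of these orbits may come arbitrarily close to the hyperplanes, so they need not have a margin. The next lemma obtains a uniform margin by choosing the times at which intermediate outputs are used.

**Lemma 5.3.** There are $\eta_0>0$, an integer $L$, a number $k_0<1$ and a nonempty bounded set $\mathcal K\subset\{u_1=0\}$ with the following property. For $k_0<k\le1$, each $z\in\mathcal K$ is the endpoint of two finite orbits of eqn.(8), of uniformly bounded length, such that:

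1. Each starts in $\mathcal K$, and all its sites before the final time are free or saturated with margin $\eta_0$.
2. Free sites occur one at a time. The first is at the initial time, and their neurons are $1,\dots,d$, repeated a whole number of times.
3. Consecutive free times, and the last free time and the final time, are at most $L$ apart.
4. The interval from the last free time to the final time has different lengths for the two orbits.

**Proof of Lemma 5.3.** We first work with $k=1$.

*Step 1: Backward stages.* Lemma 5.2 defines a map $(M,i)\mapsto(M',i+1\bmod d)$ on a finite set. Take a cycle $M_1,\dots,M_N,M_{N+1}=M_1$ of this map. Here $d$ divides $N$, and we number the cycle so that $M_r$ is paired with the neuron $i\equiv r\pmod d$. Denote the corresponding data by $D_r,D_r',O_r,m_r$.

Given $z\in K(M_{r+1})$, follow an orbit of $M_{r+1}$ backward from $z$ to a visit to $O_r$. Then go back $m_r$ more steps, to a point $z'\in D_r'$. Call this a *stage* of type $i$.

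By bounded gaps, there is $L$, independent of $r$ and $z$, such that $d+1$ stages of distinct lengths $\ell\le L$ are available. The only nonbinary output of a stage acts in the direction $Ae_i$. Hence
$$z'=P_i(z-\ell\beta-A\nu)\qquad\text{for some }\nu\in\{0,\dots,\ell\}^d.\tag{9}$$

*Step 2: Two of these stages are good.* Put $T=NL$, and define the finite sets
$$E_j(h)=\{t\beta_j+(A\nu)_j:\ 1\le t\le h,\ \nu\in\{0,\dots,t\}^d\}.$$
The set $E_j(h)$ contains every increment of $u_j$ over $1$ to $h$ binary steps. Nonresonance gives $0\notin E_j(h)$. Also $E_j(T)+E_j(T)\subset E_j(2T)$.

Let $j\ne i$ and $A_{ji}\neq0$. By eqn.(9), the $j$-th coordinates of two candidates $z'$ differ by
$$\frac{A_{ji}}{A_{ii}}\,[\Delta\ell\,\beta_i+(A\Delta\nu)_i]-[\Delta\ell\,\beta_j+(A\Delta\nu)_j],\qquad\Delta\ell\ne0.\tag{10}$$
The coefficient of $\beta_i$ is nonzero. By nonresonance, this number is not in $E_j(2T)-E_j(2T)$. Moreover, the numbers (10) range over a finite set that does not depend on $z$.

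We can therefore choose $\eta\in(0,1/3)$ so small that:

- each number (10) is at distance more than $4\eta$ from $E_j(2T)-E_j(2T)$;
- $\operatorname{dist}(0,E_j(2T))\ge2\eta$ for all $j$;
- on each $D_r$, the nonzero coordinates have modulus at least $\eta$;
- the set $\mathcal K=\{z\in D_1:\operatorname{dist}(z_j,E_j(T))\ge\eta\text{ for all }j\}$ is nonempty.

For each $j\neq i$ with $A_{ji}\ne0$, at most one candidate has $z'_j$ within $2\eta$ of $E_j(2T)$. For $j=i$ none does, since $z_i'=0$. Thus at least two of the $d+1$ stages are *good*, in the sense that
$$\operatorname{dist}(z'_j,E_j(2T))\ge2\eta\qquad\text{whenever }A_{ji}\ne0.\tag{11}$$

*Step 3: Margins.* Starting from $z\in\mathcal K$, perform good stages for $r=N,N-1,\dots,1$. The two choices for $r=N$ give two orbits from $D_1'$ to $z$, of length at most $T$.

At the initial time of a stage, one site is free and the others have $|u_j|\ge\eta$. Consider any other time $t$ before the end, and any neuron $j$. Let $t'>t$ be the first time that either is the final time or begins a stage of a type $i$ with $A_{ji}\ne0$.

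No nonbinary output enters row $j$ at times $t,\dots,t'-1$. So $u_j(t')-u_j(t)\in E_j(T)$. On the other hand, $u_j(t')$ is at distance at least $\eta$ from $E_j(T)$, by eqn.(11) or by the definition of $\mathcal K$. Hence $|u_j(t)|\ge\eta$.

The initial state satisfies
$$\operatorname{dist}(u_j(0),E_j(T))\ge2\eta\qquad\text{for all }j.\tag{12}$$
To see this, let $t'\ge0$ begin the first stage of a type $i$ with $A_{ji}\ne0$. Such a stage exists because $A_{jj}\ne0$. Then $u_j(t')-u_j(0)\in E_j(T)\cup\{0\}$, and eqn.(12) follows from eqn.(11).

*Step 4: Changing $k$.* Keep the endpoint $z$, the binary outputs and the positions of the free sites. Solve eqn.(8) backward, choosing each free output so that its internal state is zero. This is possible because $A_{ii}\ne0$.

There are at most $T$ steps, so all states and outputs change by $O(1-k)$, uniformly in $z$. For $k$ close to 1, the margin is at least $\eta_0=\eta/2$. The initial state lies in $\mathcal K$, by eqn.(12) and the compactness of $D_1'\subset D_1$. $\Box$

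**Lemma 5.4.** Consider skeletons of eqn.(8) whose free sites occur one at a time, in the cyclic order $1,\dots,d$, with gaps at most $L$. After increasing $k_0$, for each $k\in(k_0,1)$ they are all $C$-rigid, with $C$ depending only on $A$, $L$, $k$ and the margin. If $\Pi$ has no eigenvalue of modulus one, a single $C$ works for all $k_0<k\le1$.

**Proof of Lemma 5.4.** Let neuron $i$ be free at time $t$, and let $t+\ell$ be the next free time. Eqn.(3) gives
$$p(t+\ell)=k^\ell p(t)+k^{\ell-1}q_i(t)Ae_i+\Phi,$$
where $\Phi$ is determined by $\varphi$ and $\|\Phi\|\le L\|\varphi\|$. Together with $p_i(t)=0$, this is equivalent to
$$p(t)=k^{-\ell}P_i(p(t+\ell)-\Phi),\qquad q_i(t)=k^{1-\ell}\,\frac{(p(t+\ell)-\Phi)_i}{A_{ii}}.$$

Let $v_m$ be the value of $p$ at the $m$-th free time of neuron 1. The system reduces to
$$v_m=\kappa_m\Pi v_{m+1}+\Phi_m,\qquad k^{-1}\le\kappa_m\le k^{-dL},\qquad\Phi_m=O(\|\varphi\|).$$
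The $\kappa_m$ are scalars. We may therefore split $\mathbb R^d$ into the spectral subspaces of $\Pi$ for eigenvalues of modulus less than one and at least one.

On the first subspace, choose $k_0$ so that $k_0^{-dL}\Pi$ has spectral radius less than one. Iterating the equation toward the future gives the unique bounded solution as a convergent series.

On the second subspace, write $v_{m+1}=\kappa_m^{-1}\Pi^{-1}(v_m-\Phi_m)$. Here $\kappa_m^{-1}\le k<1$, and $\Pi^{-1}$ has spectral radius at most one. Iterating toward the past gives the unique bounded solution. If this spectral radius is less than one, the bound is uniform up to $k=1$.

The remaining values of $p$ and $q$ are recovered in at most $dL$ steps. Since $|\bar u_i|$ is at least the margin at saturated sites, rigidity follows. $\Box$

**Proof of Theorem 5.1.** Fix $k$ and a small $\delta>0$.

*Two closed paths.* Choose a finite $\delta$-dense subset of $\mathcal K$. From each of its points $z$ draw two arrows, one for each orbit of Lemma 5.3 ending at $z$. Each arrow points to a member of the subset within $\delta$ of the initial state of that orbit.

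A finite directed graph has a vertex $z$ that can be reached back from every vertex reachable from it. Both arrows at such a $z$ extend to closed paths. Read in forward time, these paths give two blocks $\mathcal B_0$ and $\mathcal B_1$. Each starts within $\delta$ of $z$, ends at $z$, and solves eqn.(8) up to errors of size $\delta$ at the junctions.

The blocks $\mathcal B_0\mathcal B_1$ and $\mathcal B_1\mathcal B_0$ have equal length. Their last free times differ, by property 4 of Lemma 5.3. Concatenate these two blocks according to $\alpha\in\{0,1\}^{\mathbb Z}$, omitting the final state of each piece. We obtain skeletons $(\bar u_S,\bar x_S)$ with error $\delta$ and margin $\eta_0$. They are bounded uniformly in $k$ and $\delta$, and satisfy the hypothesis of Lemma 5.4.

*The neurons outside $S$.* For $j\notin S$, put
$$\bar x_j(t)=x_j^*,\qquad\bar u_j(t)=\sum_{l\ge1}k^{l-1}(W\bar x(t-l)+b)_j.$$
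Summing the approximate eqn.(8) gives
$$\sum_{l\ge1}k^{l-1}A(\bar x_S(t-l)-x_S^*)=\bar u_S(t)+O\!\left(\frac{\delta}{1-k}\right).$$
Since $A$ is invertible,
$$(1-k)\bar u_j(t)=u_j^*+O(1-k+\delta),$$
with constants independent of $k$ and $\delta$. By Lemma 4.1, $u_j^*\ne0$. So for $k_0$ close to 1 and small $\delta$, these sites are saturated with the correct sign, and
$$|\bar u_j(t)|\ge\frac{|u_j^*|}{2(1-k)}\ge\eta_0.\tag{13}$$

*Rigidity of the whole skeleton.* In eqn.(3) we have $q_j=0$ for $j\notin S$. The rows in $S$ thus form the closed system of Lemma 5.4. Each remaining row has a unique bounded solution, of size $O((C+1)\|\varphi\|/(1-k))$. By eqn.(13), the whole skeleton is rigid with a constant $O(C+1)$.

This constant does not depend on $\delta$. We may therefore choose $\delta$ as small as Lemma 2.1 requires, and Lemma 2.2 gives a horseshoe for all $g>c$. When $C$ is independent of $k$, so are $\delta$ and $c$. If also $d=n$, there are no neurons outside $S$, and the argument includes $k=1$. $\Box$

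**Remark 5.1.** The condition on $\Pi$ holds for almost every $A$. It can fail only where the rational function $\det(\Pi\otimes\Pi-\mathrm{Id})$ vanishes, and this function is nonzero at $A=-\mathrm{Id}$.

It also holds for every symmetric negative definite $A$. In that case the $P_i$ are orthogonal projections for the inner product $-u^TA^{-1}u'$. Their ranges meet only in $0$, so $\Pi$ is a strict contraction.

In these cases DRNN is chaotic for every time step with
$$c\,\epsilon<\Delta t<(1-k_0)/\mu.$$
For symmetric $W$ the lower end has the optimal order in $\epsilon$, since Theorem 5.1 of [7] gives convergence below a constant multiple of $\epsilon$. By Lemma 2.1, the conclusion also holds on a neighbourhood of $(W,b)$, which includes rational data.

**Remark 5.2.** Let $W$ be any symmetric matrix and $b$ nonresonant. Suppose the energy $-\frac12x^TWx-b^Tx$ has a local minimum on the cube that is not a vertex. This point is an equilibrium with $S\neq\emptyset$, and $W_{SS}$ is negative definite by Lemma 4.1. Hence Theorem 5.1 applies, with $c$ independent of $k$.

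**Example 5.1.** The following network is chaotic but has no snap-back repeller. Let
$$W=\begin{pmatrix}-1/10&1\\-1&-1/10\end{pmatrix},\qquad b=-Wa,\qquad a\in(1/3,2/3)^2,$$
with $b$ nonresonant. The eigenvalues of $\Pi$ are $0$ and $-100$. So there is a horseshoe for $k_0<k\le1$ and $g>c$.

A fixed point has an output $\hat x$ satisfying $(1-k)g^{-1}\sigma^{-1}(\hat x)=W(\hat x-a)$. Taking the inner product with $\hat x-a$ and using monotonicity gives $|\hat x-a|\le10|\sigma^{-1}(a)|/g$. Thus $\hat x\in(1/3,2/3)^2$ for large $g$.

Suppose the fixed point has another preimage, differing from it by $\Delta u\ne0$ in state and by $\Delta x$ in output. Then $k\Delta u=-W\Delta x$, so
$$|\Delta x|\le k|\Delta u|,\qquad k\,\Delta u\cdot\Delta x=\frac{|\Delta x|^2}{10}\le\frac{\sqrt2\,k|\Delta u|}{10}.$$
Choose $i$ with $|\Delta u_i|\ge|\Delta u|/\sqrt2$. Both terms of $\Delta u\cdot\Delta x$ are nonnegative, so $|\Delta x_i|\le1/5$. Both outputs of neuron $i$ then lie in $(2/15,13/15)$, where $x(1-x)>1/10$. Hence $|\Delta x_i|\ge g|\Delta u_i|/10$, which contradicts $|\Delta x|\le|\Delta u|$ for $g>15$.

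For large $g$, no fixed point has a second preimage, so none is a snap-back repeller.

### 5.2 An explicit range of the damping factor

Theorem 5.1 gives no formula for $k_0$. For symmetric weights and an interior equilibrium, a shorter orbit gives an explicit range.

**Theorem 5.2.** Let $W$ be symmetric negative definite, and let $a=-W^{-1}b\in(0,1)^n$. Put $G=-W^{-1}$ and $m_j=\min(a_j,1-a_j)$. Choose $i$ minimizing $m_i/\sqrt{G_{ii}}$, and suppose that $a_i\ne1/2$. Then
$$k_*=\max\left\{\frac{m_i}{1-m_i},\ \max_{j\ne i}\frac{|G_{ij}|}{\sqrt{G_{ii}G_{jj}}}\right\}<1,$$
and for every $k>k_*$, DRNN has a horseshoe for all sufficiently large $g$.

**Proof of Theorem 5.2.** Positive definiteness of $G$ and $m_i<1/2$ give $k_*<1$. Put $y=a+\tau Ge_i$, where $\tau=\pm m_i/G_{ii}$ is chosen so that $y_i\in\{0,1\}$. For $j\ne i$, the choice of $i$ gives $|y_j-a_j|\le k_*m_j$. Hence $0<y_j<1$, and the point $\xi=a-(y-a)/k$ lies in $(0,1)^n$.

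Since $W(\xi-a)=\tau e_i/k$ and $W(y-a)=-\tau e_i$, the blocks
$$(0,\xi),\ (\tau e_i/k,\,y)\qquad\text{and}\qquad(0,a),\ (0,a)$$
both lead from $0$ to $0$ under eqn.(2).

In eqn.(3), $p$ vanishes at both ends of each block. Consider the first block. The rows $j\ne i$ of its second step determine $q(1)$, because principal submatrices of $W$ are invertible. Row $i$ then determines $p_i(1)$, and the first step determines $q(0)$. In the second block, $q=-W^{-1}\varphi$. All concatenations are thus uniformly rigid, and Lemma 2.2 applies. $\Box$

## 6 Conclusion

For diagonally stable DRNN with almost any input, small leak and high gain, chaos occurs exactly when the equilibrium has an unsaturated neuron. The same construction gives chaos in any network with nonresonant input and a diagonally stable unsaturated block at some equilibrium, even when there is no snap-back repeller. For TCNN with large self-feedback, one explicit value of $k$ for each sign of $\omega$ separates chaos from convergence to period at most two. For $\omega<0$, $0<k<1$ and almost every bias, the entropy is given by a finite formula that does not depend on the couplings.

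Three questions are left open: the endpoint cases of Theorem 3.1, an explicit $k_0$ for nonsymmetric weights, and the existence of chaotic attractors in DRNN, since a horseshoe need not attract.

## References

1. R. L. Adler, T. Nowicki, G. Świrszcz and C. Tresser, Convex dynamics with constant input, *Ergodic Theory Dynam. Systems* 30 (2010).
2. S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, *Physica D* 43 (1990).
3. J. Bielawski, T. Chotibut, F. Falniowski, M. Misiurewicz and G. Piliouras, Unpredictable dynamics in congestion games: memory loss can prevent chaos, arXiv:2201.10992.
4. J. Bielawski, T. Chotibut, F. Falniowski, M. Misiurewicz and G. Piliouras, Interval maps mimicking circle rotations, arXiv:2411.01495.
5. C. Boyd, On the structure of the family of Cherry fields on the torus, *Ergodic Theory Dynam. Systems* 5 (1985).
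6. L. Chen and K. Aihara, Chaotic simulated annealing by a neural network model with transient chaos, *Neural Networks* 8 (1995).
7. L. Chen and K. Aihara, Chaos and asymptotical stability in discrete-time neural networks, *Physica D* 104 (1997). Theorem numbers refer to arXiv:chao-dyn/9701020.
8. S.-S. Chen and C.-W. Shih, Transversal homoclinic orbits in a transiently chaotic neural network, *Chaos* 12 (2002).
9. T. Chotibut, F. Falniowski, M. Misiurewicz and G. Piliouras, Family of chaotic maps from game theory, *Dynamical Systems* 36 (2021).
10. M. Forti and P. Nistri, Global convergence of neural networks with discontinuous neuron activations, *IEEE Trans. Circuits Syst. I* 50 (2003).
11. M. Forti and A. Tesi, New conditions for global stability of neural networks with application to linear and quadratic programming problems, *IEEE Trans. Circuits Syst. I* 42 (1995).
12. Y. Huang and X. Zou, Co-existence of chaos and stable periodic orbits in a simple discrete neural network, *J. Nonlinear Sci.* 15 (2005).
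13. W. Lin, J. Ruan and W. Zhao, On the mathematical clarification of the snap-back-repeller in high-dimensional systems and chaos in a discrete neural network model, *Int. J. Bifurcation and Chaos* 12 (2002).
14. F. R. Marotto, Snap-back repellers imply chaos in $\mathbb R^n$, *J. Math. Anal. Appl.* 63 (1978).
15. J. Nagumo and S. Sato, On a response characteristic of a mathematical neuron model, *Kybernetik* 10 (1972).
16. D. Volk, Attractors of piecewise translation maps, arXiv:1708.03780.
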